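\documentclass{article}
\usepackage{amsmath,amssymb}
\newcommand{\p}{\partial}
\newcommand{\ap}{\alpha'}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\Ric}{\operatorname{Ric}}
\newcommand{\br}[2]{[\![#1,#2]\!]}
\newcommand{\cR}{\mathcal R}
\newcommand{\cS}{\mathcal S}
\newcommand{\cD}{\mathcal D}

\title{\bf On First Order Formalism in String Theory at Two Loops}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Losev, Marshakov and Zeitlin found that, in the variables of a first-order world-sheet theory, the Einstein equations with a $B$-field and a dilaton reduce to a bilinear equation for the inverse Hermitian metric. We extend this correspondence to the next order in $\ap$, off shell and for an arbitrary Hermitian metric. After an explicit change of variables, the two-loop renormalization group flow of the bosonic sigma-model becomes a cubic polynomial flow of the inverse metric and two Beltrami differentials. The $\ap$-corrected Einstein equations become cubic as well. At vanishing Beltrami differentials, the metric component of the flow coincides with a known result of conformal perturbation theory, which had been regarded as incompatible with the geometric beta function.
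\end{abstract}

\section{Introduction}

The background equations of string theory are non-polynomial in the metric, and it is useful to have variables in which they simplify. Losev, Marshakov and Zeitlin \cite{LMZ} obtained such variables by perturbing a free first-order ($\beta\gamma$) system with the operator $g^{i\bar j}p_ip_{\bar j}$. They showed that, when $\p_ig^{i\bar j}=\p_{\bar j}g^{i\bar j}=0$, the equation
\begin{equation}\label{lmz}
g^{k\bar l}\p_k\p_{\bar l}g^{i\bar j}-\p_kg^{i\bar l}\p_{\bar l}g^{k\bar j}=0
\end{equation}
is equivalent to the Einstein equations with a $B$-field and a dilaton. Later work added a general dilaton \cite{Z1} and Beltrami differentials \cite{GLM}, and related the equation to Courant algebroids \cite{Z2}. The comparison with gravity in these papers is made at the leading order in $\ap$.

The next order was studied by Gamayun, Losev and Shifman \cite{GLS1}. Their two-loop beta function is a cubic polynomial in $g^{i\bar j}$. It is not covariant, and it differs from the geometric beta function, which is not polynomial even in one complex dimension. In \cite{GLS2} they recovered the geometric answer for K\"ahler metrics by amending the first-order theory with massive fermions. The amended beta function is no longer polynomial.

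We show that the polynomial and the geometric descriptions agree at two loops with no amendment and no K\"ahler condition. Two effects have to be included. The flow generates Beltrami differentials of order $\ap$, and the relation between first-order and physical fields receives a non-covariant correction. The result is a closed cubic system, which plays the role of \eqref{lmz} at order $\ap$.

The tools are known. Treating the torsionful spin connections as gauge fields is the idea of Bergshoeff and de Roo \cite{BdR}, brought to generalized geometry in \cite{BMN,CMTW}. We use the generalized Ricci tensor of \cite{GF,SV}. Shifts of the metric quadratic in a connection appear in \cite{HT,MN}, and corrections of a similar kind were found for integrable models in \cite{HLT}. Duality-covariant forms of the two-loop flow were obtained in \cite{HR,GH}. What is new here is the cubic system, its equivalence with the sigma-model equations, and its identification with the result of \cite{GLS1}.

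\section{The first-order theory and the sigma-model}

We work in a patch with co-ordinates $X^i,X^{\bar i}$, where $i=1,\dots,n$ and $D=2n$. The action is
\begin{equation}\label{action}
S=\frac1{2\pi\ap}\int d^2z\,\big(p_i\bar\p X^i+p_{\bar i}\p X^{\bar i}
-g^{i\bar j}p_ip_{\bar j}-\bar\mu^{\bar j}_i\p X^ip_{\bar j}-\mu^i_{\bar j}\bar\p X^{\bar j}p_i\big).
\end{equation}
Here $g^{i\bar j}(X,\bar X)$ is any invertible matrix, with inverse $g_{i\bar j}$. Eliminating the momenta classically gives the sigma-model $\frac1{2\pi\ap}\int d^2z\,E_{ab}\p X^a\bar\p X^b$, where $a,b$ run over all $D$ directions and
\begin{equation}\label{E}
E=g_{i\bar j}\,(dX^{\bar j}-\bar\mu^{\bar j}_kdX^k)\otimes(dX^i-\mu^i_{\bar k}dX^{\bar k}).
\end{equation}
In this standard normalization the metric and the $B$-field are half of those in \cite{LMZ}.

Conjugation, denoted by a bar or by ``c.c.'', exchanges barred and unbarred indices and $\mu\leftrightarrow\bar\mu$. It takes $E$ to its transpose. We assume
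\[
\mu,\ \bar\mu=O(\ap),
\]
and write $\simeq$ for equality modulo $O(\ap^2)$.

Associate the current $u^ip_i+u_i\p X^i$ with $u=u^i\p_i+u_idX^i$. Up to a factor $-\ap$, the double and simple poles in the operator product of two such currents are the vertex algebroid operations \cite{GMS}
\begin{equation}\label{va}
\begin{aligned}
\la u,w\ra&=u^kw_k+u_kw^k+\ap\,\p_ku^l\p_lw^k,\\
[u,w]^i&=u^k\p_kw^i-w^k\p_ku^i,\\
[u,w]_i&=u^k\p_kw_i-w^k\p_ku_i+w_k\p_iu^k+w^k\p_iu_k+\ap\,\p_i\p_ku^l\p_lw^k .
\end{aligned}
\end{equation}
The $X^{\bar i}$ enter these formulas as parameters. We combine the couplings into
\begin{equation}\label{m}
m^{\bar j}=g^{i\bar j}\p_i+\bar\mu^{\bar j}_idX^i\qquad\text{and c.c.}
\end{equation}
All pairings of the $m^{\bar j}$ and their derivatives are $O(\ap)$.

We need two published results about the sigma-model. For a metric $G$ and a three-form $H$, put $\nabla^\pm_XY=\nabla_XY\pm\frac12H(X,Y,\cdot)$. The curvature matrices are $(R^\pm_{ab})_{cd}=R^\pm_{abcd}=G([\nabla^\pm_a,\nabla^\pm_b]\p_d,\p_c)$. Repeated indices $a,b,\dots$ are contracted with $G$.

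The first result is the two-loop flow in the scheme of Metsaev and Tseytlin \cite{MT}. With $H=dB$ and $t=\ap\log\Lambda$, where $\Lambda$ is the mass scale, it reads
\begin{equation}\label{MT}
\dot G_{ab}+\dot B_{ab}\simeq R^-_{cacb}+\frac\ap2\Big[R^-_{acde}\big(R^-_{cdeb}-\tfrac12R^-_{decb}\big)
+\tfrac12R^-_{cabd}H_{cef}H_{def}\Big].
\end{equation}

The second concerns the field equations. Let $H$ obey instead the Bianchi identity
\begin{equation}\label{bianchi}
dH\simeq\frac\ap4\tr\,(R^+\wedge R^+-R^-\wedge R^-),
\end{equation}
and define
\begin{equation}\label{RS}
\begin{aligned}
\cR_{ab}={}&R_{ab}-\tfrac14H_{acd}H_{bcd}+2\nabla_a\nabla_b\Phi-\tfrac12\nabla_cH_{cab}+\nabla_c\Phi\,H_{cab}\\
&-\tfrac\ap4\tr\,(R^+_{ac}R^+_{bc}+R^-_{ac}R^-_{bc}),\\
\cS={}&R+4\nabla^2\Phi-4(\nabla\Phi)^2-\tfrac1{12}H_{abc}H_{abc}
-\tfrac\ap8\tr\,(R^+_{ab}R^+_{ab}+R^-_{ab}R^-_{ab}).
\end{aligned}
\end{equation}
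Up to field redefinitions, $\int\sqrt G\,e^{-2\Phi}\cS$ is the effective action of the critical bosonic string to order $\ap$ \cite{MN}. Its variation through $\nabla^\pm$ is proportional to the lowest-order equations \cite{BdR}. The corrected Einstein and $B$-field equations are therefore $\cR_{ab}\simeq0$. The central charge of a solution is $D-\frac32\ap\cS$.

\section{Main result}

Define the polynomials
\begin{equation}\label{beta}
\begin{aligned}
\beta^{i\bar j}&=g^{k\bar l}\p_k\p_{\bar l}g^{i\bar j}-\p_kg^{i\bar l}\p_{\bar l}g^{k\bar j}+(C^{i\bar j}+\text{c.c.}),\\
C^{i\bar j}&=\tfrac12\la m^{\bar k},m^{\bar l}\ra\,\p_{\bar k}\p_{\bar l}g^{i\bar j}
-\la m^{\bar l},\p_{\bar k}m^{\bar j}\ra\,\p_{\bar l}g^{i\bar k}
+\la\p_{\bar l}m^{\bar k},\p_{\bar k}m^{\bar j}\ra\,g^{i\bar l},\\
\beta^{\bar j}_i&=[m^{\bar k},\p_{\bar k}m^{\bar j}]_i\qquad\text{and c.c.},
\end{aligned}
\end{equation}
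and the flow
\begin{equation}\label{flow}
\dot g^{i\bar j}=-2\beta^{i\bar j},\qquad
\dot{\bar\mu}^{\bar j}_i=-2\beta^{\bar j}_i,\qquad
\dot\mu^i_{\bar j}=-2\beta^i_{\bar j}.
\end{equation}

To pass to the physical fields, introduce the matrix-valued one-forms
\begin{equation}\label{A}
A^l{}_k=-g_{i\bar j}\,\p_kg^{l\bar j}\,dX^i\qquad\text{and c.c.},
\end{equation}
and let $\mathrm{CS}(A)=\tr(A\wedge dA+\frac23A\wedge A\wedge A)$. The change of variables is
\begin{equation}\label{map}
\begin{aligned}
G+B&=E-\tfrac\ap2\tr\,(A\otimes A+\bar A\otimes\bar A),\\
H&=dB+\tfrac\ap2\big(\mathrm{CS}(A)-\mathrm{CS}(\bar A)\big),\qquad
\Phi=\tfrac12\log\det g_{i\bar j}.
\end{aligned}
\end{equation}
The fields of the scheme \eqref{MT} differ from these by covariant terms:
\begin{equation}\label{scheme}
\begin{gathered}
\tilde G_{ab}=G_{ab}-\tfrac\ap4H_{acd}H_{bcd},\qquad \tilde H=H-\tfrac\ap4\Theta,\\
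\Theta_{abc}=2(H_{ade}R_{bcde}+\text{cycl.})-H_{ade}H_{bef}H_{cfd}.
\end{gathered}
\end{equation}

The divergences of the couplings define a vector field $v$, a one-form $\zeta$ and matrices $\chi,\bar\chi$:
\begin{equation}\label{params}
\begin{gathered}
v^{\bar j}=\p_ig^{i\bar j}+\p_{\bar k}\la m^{\bar k},m^{\bar j}\ra,\qquad
\chi^l{}_k=-\p_kv^l\qquad\text{and c.c.},\\
\zeta=\p_{\bar k}\bar\mu^{\bar k}_i\,dX^i-\p_k\mu^k_{\bar j}\,dX^{\bar j}.
\end{gathered}
\end{equation}
They are the parameters of a gauge transformation
\begin{equation}\label{gauge}
\begin{gathered}
\delta E=L_vE-d\zeta-\ap\tr\,(d\chi\otimes A+\bar A\otimes d\bar\chi),\\
\delta A=L_vA-d\chi-[A,\chi]\qquad\text{and c.c.},
\end{gathered}
\end{equation}
which acts on $G$ and $H$ as the Lie derivative $L_v$.

\medskip\noindent
{\bf Theorem.} {\it For any invertible $g^{i\bar j}$ and any $\mu,\bar\mu=O(\ap)$, the fields \eqref{map} obey \eqref{bianchi}, and the following statements hold.

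{\rm(i)} If the couplings evolve by \eqref{flow}, then $d\tilde H\simeq0$ and $(\tilde G,\tilde H)$ evolves by the two-loop flow \eqref{MT}, up to a $t$-dependent diffeomorphism.

{\rm(ii)} The corrected Einstein equations $\cR_{ab}\simeq0$ hold if and only if $\dot E\simeq\delta E$, with $\dot E$ computed from \eqref{flow}. In particular, under the transversality conditions
\begin{equation}\label{trans}
\p_ig^{i\bar j}+\p_{\bar k}\la m^{\bar k},m^{\bar j}\ra\simeq0,\qquad
\p_{\bar k}\bar\mu^{\bar k}_i\simeq0\qquad\text{and c.c.},
\end{equation}
they are equivalent to the cubic system
\begin{equation}\label{cubic}
\beta^{i\bar j}\simeq0,\qquad\beta^{\bar j}_i\simeq0,\qquad\beta^i_{\bar j}\simeq0.
\end{equation}

{\rm(iii)} With $\tau=\p_{\bar k}m^{\bar k}$,
\begin{equation}\label{scalar}
\cS\simeq-4\p_i\p_{\bar j}g^{i\bar j}-\big(4\la m^{\bar k},\p_{\bar k}\tau\ra+2\la\tau,\tau\ra+\text{c.c.}\big).
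\end{equation}
Under \eqref{trans} this reduces to $\cS\simeq4\la\p_{\bar j}m^{\bar k},\p_{\bar k}m^{\bar j}\ra$.}

\medskip
The proof is given in Appendices A--C. At $\ap=0$, parts (ii) and (iii) contain the main result of \cite{LMZ}. The last expression in (iii) includes $\ap\p_k\p_{\bar l}g^{i\bar j}\p_i\p_{\bar j}g^{k\bar l}$. This is the most singular coefficient in the operator product of two vertex operators, which was set aside in \cite{LMZ}. It turns out to correct the central charge.

Let us compare \eqref{beta} with conformal perturbation theory. Add to $\beta$ the diffeomorphism generated by the vector field $\eta^{\bar j}=\frac12\la m^{\bar k},\p_{\bar k}m^{\bar j}\ra$ and its conjugate. This does not affect statement (i). It adds $\eta^{\bar l}\p_{\bar l}g^{i\bar j}-g^{i\bar l}\p_{\bar l}\eta^{\bar j}$ to $C^{i\bar j}$, which becomes
\begin{equation}\label{Chat}
\begin{aligned}
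\hat C^{i\bar j}=\tfrac12\Big(&\la m^{\bar k},m^{\bar l}\ra\p_{\bar k}\p_{\bar l}g^{i\bar j}
+\la m^{\bar k},\p_{\bar k}m^{\bar l}\ra\p_{\bar l}g^{i\bar j}
-2\la m^{\bar l},\p_{\bar k}m^{\bar j}\ra\p_{\bar l}g^{i\bar k}\\
&+\la\p_{\bar l}m^{\bar k},\p_{\bar k}m^{\bar j}\ra g^{i\bar l}
-\la m^{\bar k},\p_{\bar k}\p_{\bar l}m^{\bar j}\ra g^{i\bar l}\Big).
\end{aligned}
\end{equation}
At $\mu=\bar\mu=0$ each pairing reduces to $\ap\p_ku^l\p_lw^k$. Then $\hat C+\text{c.c.}$ is, term by term, the two-loop beta function of \cite[eq.~(2.41)]{GLS1}, where $\ap=1$ and the flow parameter is $2t$.

The same diffeomorphism adds $-\p_i\eta^{\bar j}$ to $\beta^{\bar j}_i$, so that
\begin{equation}\label{source}
\hat\beta^{\bar j}_i\big|_{\bar\mu=0}=\frac\ap2\big(\p_i\p_kg^{l\bar k}\,\p_l\p_{\bar k}g^{k\bar j}
-\p_kg^{l\bar k}\,\p_i\p_l\p_{\bar k}g^{k\bar j}\big).
\end{equation}
This is non-zero in general. The expression of \cite{GLS1} is thus one component of the geometric flow, evaluated on a locus which that flow does not preserve.

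One can also see where the non-polynomial form of the geometric answer comes from. Take $n=1$ and write $g=g^{1\bar1}$. The metric \eqref{map} is Hermitian only if $\bar\mu=-\ap(\p_1g)^2/2g$ and c.c., that is, if $\la m,m\ra=0$. For this non-polynomial choice \eqref{beta} gives
\[
C+\text{c.c.}=2\ap\,(g\,\p_1\p_{\bar1}g-\p_1g\,\p_{\bar1}g)^2/g ,
\]
which is the curvature-squared term of \eqref{MT}.

\section{Special solutions}

In the first two examples $n=1$ and $x=X\bar X$.

Take first $g=\lambda(1+x)$ and $\mu=\bar\mu=0$, and put $\epsilon=\ap\lambda$. Then
\[
\beta^{1\bar1}=\lambda^2(1+2\epsilon),\qquad\beta^{\bar1}_1=0,\qquad
v=\lambda(1+2\epsilon)(X\p_1+\bar X\p_{\bar1}).
\]
Since $\zeta=0$ and $\chi$ is constant, we find $\dot E=\delta E$. By (ii) this background solves the two-loop equations with no correction to the first-order couplings. Put $X=e^{i\theta}\sinh r$ and $\varrho=r+\frac\epsilon2\tanh r$. The metric \eqref{map} becomes
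\[
ds^2\simeq\frac{1-\epsilon}\lambda\big[d\varrho^2+\tanh^2\!\varrho\,(1+2\epsilon\tanh^2\!\varrho)\,d\theta^2\big],
\]
and \eqref{scalar} gives the central charge $2+6\epsilon(1+\epsilon)$. For $\epsilon=1/(k-1)$ these agree, to the order considered, with the exact black hole metric $\ap(k-2)[d\varrho^2+d\theta^2/(\coth^2\varrho-2/k)]$ of \cite{DVV} and with its central charge $2+6/(k-2)$.

Next take $g=n_1+n_2x+n_3x^2$. The flow found for this model in \cite{GLS1} violates the symmetry $n_1\leftrightarrow n_3$ induced by $X\to1/X$. Under \eqref{va} the elements
\[
J_-=\p_1,\qquad J_0=X\p_1,\qquad J_+=X^2\p_1-2\ap dX
\]
form the algebra $sl_2$. Their non-zero pairings are $\la J_0,J_0\ra=\ap$ and $\la J_+,J_-\ra=-2\ap$. We therefore set $m=n_1J_-+n_2\bar XJ_0+n_3\bar X^2J_+$, which means $\bar\mu=-2\ap n_3\bar X^2$ and c.c. This ansatz is preserved by the flow, and \eqref{Chat} gives
\begin{equation}
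\frac{\dot n_1}{n_1}=\frac{\dot n_3}{n_3}=-2\big[n_2+\ap(n_2^2+4n_1n_3)\big],\qquad
\dot n_2=-8n_1n_3(1+2\ap n_2).
\end{equation}
The symmetry is restored. For $(n_1,n_2,n_3)=\lambda(1,2,1)$ the metric \eqref{map} is a round sphere of radius $r$ with $r^2=1/4\lambda$. We recover the standard two-loop equation $d r^2/dt=1+\ap/r^2$.

A non-K\"ahler example is $g^{i\bar j}=\lambda|X|^2\delta^{ij}+\nu X^iX^{\bar j}$, with $n>1$ and generic $\lambda,\nu$. It is linear in $X^i$, so no Beltrami differentials are generated. From \eqref{beta},
\[
\beta^{i\bar j}=\lambda^2(1+2\ap\lambda)\big(n|X|^2\delta^{ij}-X^iX^{\bar j}\big).
\]
Hence $\dot\lambda=-2n\lambda^2(1+2\ap\lambda)$, while $\lambda+n\nu$ is constant. By (i) this gives a family of solutions of \eqref{MT} with torsion.

\section{Concluding remarks}

{\bf Changes of co-ordinates.} Let $u$ be a holomorphic vector field. The transformation \eqref{gauge} with $v=u$, $\chi^l{}_k=-\p_ku^l$ and $\zeta=\bar\chi=0$ acts on the couplings by $\delta m^{\bar j}=[u,m^{\bar j}]$. So $g$ transforms as a tensor, while
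\[
\delta\bar\mu^{\bar j}_i=L_u\bar\mu^{\bar j}_i+\ap\,\p_i\p_ku^l\,\p_lg^{k\bar j}.
\]
With this rule $G$ and $H$ are tensors. The condition $\bar\mu=0$ depends on the co-ordinates, which explains the non-covariance observed in \cite{GLS1}.

\medskip\noindent
{\bf Open questions.} The theorem is local and stops at two loops. The fourth coupling $b_{i\bar j}\p X^i\bar\p X^{\bar j}$ of \cite{LMZ} is not generated at this order, and we have set it to zero. We derived \eqref{beta} in the target space. The source \eqref{source} and the $\mu$-dependent terms have not been rederived here from the world-sheet integrals. It would be interesting to know whether a change of variables like \eqref{map} makes the flow polynomial at every order.

\section*{Appendix A. An exact cubic identity}

Nothing is expanded in $\ap$ in this Appendix. Let $\mathfrak g=gl_n$, with the form $\kappa(r,s)=\ap\tr rs$. All formulas also hold for $\mathfrak g=0$. Let $A$ be any $\mathfrak g$-valued one-form, with curvature $F$. Define $G,B,H$ from $E$ and $A$ by \eqref{map} with $\bar A=0$. Denote by $\cR^A_{ab}$ and $\cS^A$ the expressions \eqref{RS} with their last terms replaced by $-\frac12\kappa(F_{ac},F_{bc})$ and $-\frac14\kappa(F_{ab},F_{ab})$ respectively.

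We first recall how these tensors are expressed through a Courant bracket \cite{GF,SV}. Give $T\oplus T^*\oplus\mathfrak g$ the pairing
\[
\la X+\alpha+r,\,Y+\gamma+s\ra=\alpha(Y)+\gamma(X)+\kappa(r,s).
\]
Let $\pi$ be the projection to $T$, and let $f$ be the form $\kappa([r,s],q)$ evaluated on the $\mathfrak g$-components. With vector fields acting on components, the bracket is defined by
\begin{equation}\label{dorf}
\la\br uw,y\ra=\la\pi(u)w,y\ra-\la\pi(w)u,y\ra+\la\pi(y)u,w\ra+f(u,w,y).
\end{equation}
The bundle is an orthogonal sum $V_+\oplus V_-$, where $V_-$ consists of the $X^-$ and $V_+$ is spanned by the $Y^+$ and $r^+$:
\[
X^-=X+A_X-E(\cdot,X),\qquad Y^+=Y+A_Y+E(Y,\cdot)-\kappa(A_Y,A),\qquad r^+=r-\kappa(r,A).
\]
We have $X^\pm=\hat X\pm G(X,\cdot)$, where the isotropic lifts $\hat X=X+A_X-\frac12\kappa(A_X,A)+i_XB$ satisfy $\la\br{\hat X}{\hat Y},\hat Z\ra=H(X,Y,Z)$. Together with the Koszul formula this gives
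\begin{equation}\label{koszul}
\begin{aligned}
\la X^\pm,Y^\pm\ra&=\pm2G(X,Y),&\qquad\la\br{X^-}{Y^\pm},r^+\ra&=\kappa(F_{XY},r),\\
\la\br{X^-}{Y^+},Z^+\ra&=2G(\nabla^+_XY,Z),&\br{Z^+}{X^-}_-&=(\nabla^-_ZX)^-.
\end{aligned}
\end{equation}

Let $\dv$ be the divergence of the vector part with respect to $e^{-2\Phi}\sqrt G$. For $e\in V_+$ and $\bar e\in V_-$ put
\begin{equation}\label{ric}
\Ric(e,\bar e)=\dv\br{\bar e}e_+-\pi(\bar e)\dv e
-\tr_{V_+}\big(y\mapsto\br{\br y{\bar e}_-}e_+\big).
\end{equation}
This expression is linear over functions in both arguments \cite{SV}.

Evaluate it on $Y^+,X^-$ using \eqref{koszul}. The trace over the $r^+$ contributes $-\frac12\kappa(F_{Xc},F_{Yc})$. The rest is
\[
\dv\nabla^+_XY-X\dv Y-\tr\big(Z\mapsto\nabla^+_{\nabla^-_ZX}Y\big).
\]
Because $[Z,X]=\nabla^-_ZX-\nabla^+_XZ$, this equals $\tr(Z\mapsto R^+(Z,X)Y)+2(\nabla^+_Xd\Phi)(Y)$. Therefore
\begin{equation}\label{ricR}
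\Ric(Y^+,X^-)=\cR^A(Y,X).
\end{equation}

There is a similar formula for the scalar, of the type introduced in \cite{Si}. Take a frame $e_I$ of $V_+$ with a constant Gram matrix, which is used to raise indices. Put $D_I=\pi(e_I)$, $\tau_I=\dv e_I$ and $Q_\pm=\la\br{e_I}{e_L}_\pm,\br{e^I}{e^L}_\pm\ra$. Then
\begin{equation}\label{scalA}
\cS^A=-4D^I\tau_I-2\tau^I\tau_I+\tfrac13Q_++Q_--\tfrac13f_{ILM}f^{ILM}.
\end{equation}
To check this, rotate the frame by $\delta e_I=\Lambda_I{}^Le_L$. The first two terms change by $-2[D^I,D^L]\Lambda_{IL}$. The next two change by $2\pi(\br{e^I}{e^L}_\pm)\Lambda_{IL}$. So the right-hand side is independent of the frame.

Now use the frame consisting of constant $r^+$ and of $Y_a^+/\sqrt2$, where $Y_a$ is orthonormal and $\nabla Y_a=0$ at a given point. There the first two terms of \eqref{scalA} give $R+4\nabla^2\Phi-4(\nabla\Phi)^2$. In the remaining terms the undifferentiated $A$ cancels, leaving $(\frac1{24}-\frac18)H_{abc}H_{abc}+(\frac14-\frac12)\kappa(F_{ab},F_{ab})$. This proves \eqref{scalA}.

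\medskip
We apply these formulas to \eqref{E} with $\mu=0$, an arbitrary $\bar\mu$, an arbitrary $(1,0)$-form $A$, and $\Phi$ as in \eqref{map}. Then $e^{-2\Phi}\sqrt G$ is constant.

Let $\mathcal E=T^{1,0}\oplus T^{*1,0}\oplus\mathfrak g$, with a constant basis $\epsilon_I$. For sections of $\mathcal E$, let $[u,w]$ be $\br uw$ with its $dX^{\bar j}$ components dropped. In this Appendix $m^{\bar j}$ includes a $\mathfrak g$-component:
\[
m^{\bar j}=g^{i\bar j}\p_i+\bar\mu^{\bar j}_idX^i+g^{i\bar j}A_i,\qquad m^{\bar j}_I=\la\epsilon_I,m^{\bar j}\ra .
\]
The two subbundles have frames linear in $m$:
\[
V_+:\quad e_I=\epsilon_I+m_I^{\bar k}\p_{\bar k};\qquad\qquad
V_-:\quad\p_{\bar j},\quad\bar e^{\bar j}=m^{\bar j}-dX^{\bar j}.
\]
The Gram matrix of the $e_I$ is constant, and the $\tau_I$ are the components of $\tau=\p_{\bar k}m^{\bar k}$. From \eqref{dorf},
\begin{equation}\label{Omega}
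\br{\p_{\bar j}}{e_I}_+=0,\qquad
\Omega^{\bar j}_{IL}:=\la\br{\bar e^{\bar j}}{e_I},e_L\ra=D_Lm^{\bar j}_I-D_Im^{\bar j}_L+f_{ILM}m^{M\bar j}.
\end{equation}
Modulo the span of the $\p_{\bar k}$, we also have $\br{e_L}{\p_{\bar j}}_-=0$ and $\br{e_L}{\bar e^{\bar j}}_-=\p_{\bar k}m_L^{\bar j}\,\bar e^{\bar k}$. Hence
\begin{equation}\label{ricframe}
\begin{aligned}
\Ric(e_I,\p_{\bar j})&=-\p_{\bar j}\tau_I,\\
\Ric(e_I,\bar e^{\bar j})&=(D^L+\tau^L)\Omega^{\bar j}_{IL}-g^{i\bar j}\p_i\tau_I-\Omega^{\bar k}_{IL}\,\p_{\bar k}m^{L\bar j}.
\end{aligned}
\end{equation}

Put
\[
v^{\bar j}=(D^L+\tau^L)m_L^{\bar j}=\p_ig^{i\bar j}+\p_{\bar k}\la m^{\bar k},m^{\bar j}\ra,\qquad
\xi=\tau+v^{\bar j}\p_{\bar j}.
\]
The second line of \eqref{ricframe} is expanded with the help of
\begin{align*}
(D^L+\tau^L)D_L&=2g^{k\bar l}\p_k\p_{\bar l}+\la m^{\bar k},m^{\bar l}\ra\p_{\bar k}\p_{\bar l}+\pi(\xi),\\
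(D^L+\tau^L)D_Im_L^{\bar j}&=D_Iv^{\bar j}-\la D_I\tau,m^{\bar j}\ra
+(D_Lm_I^{\bar k}-D_Im_L^{\bar k})\,\p_{\bar k}m^{L\bar j}.
\end{align*}
The result is
\begin{align*}
\Ric(e_I,\bar e^{\bar j})={}&\big(2g^{k\bar l}\p_k\p_{\bar l}+\la m^{\bar k},m^{\bar l}\ra\p_{\bar k}\p_{\bar l}\big)m_I^{\bar j}
-2(D_Lm_I^{\bar k}-D_Im_L^{\bar k})\,\p_{\bar k}m^{L\bar j}\\
&+2f(\epsilon_I,m^{\bar k},\p_{\bar k}m^{\bar j})\\
&+\Big\{\pi(\xi)m_I^{\bar j}-g^{i\bar j}\p_i\tau_I+\la D_I\tau,m^{\bar j}\ra-D_Iv^{\bar j}+f(\epsilon_I,\tau,m^{\bar j})\Big\}.
\end{align*}
By \eqref{dorf}, the braces equal $\la e_I,\br\xi{\bar e^{\bar j}}\ra$. Likewise $-\p_{\bar j}\tau_I=\la e_I,\br\xi{\p_{\bar j}}\ra$. On substituting $D_I=\pi(\epsilon_I)+m_I^{\bar l}\p_{\bar l}$, the other terms become $2\la\epsilon_I,\mathcal B^{\bar j}\ra$, where
\begin{equation}\label{Bexact}
\begin{aligned}
\mathcal B^{\bar j}={}&[m^{\bar k},\p_{\bar k}m^{\bar j}]
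+\tfrac12\la m^{\bar k},m^{\bar l}\ra\p_{\bar k}\p_{\bar l}m^{\bar j}\\
&-\la m^{\bar l},\p_{\bar k}m^{\bar j}\ra\p_{\bar l}m^{\bar k}
+\la\p_{\bar l}m^{\bar k},\p_{\bar k}m^{\bar j}\ra m^{\bar l}.
\end{aligned}
\end{equation}
So if we define $\dot m^{\bar j}=-2\mathcal B^{\bar j}$, then
\[
\Ric(e,\bar e)=\la e,\br\xi{\bar e}-\dot{\bar e}\ra\qquad\text{for all }e\in V_+,\ \bar e\in V_-.
\]

Let $v,\zeta,\chi$ be the components of $\xi$ in $T$, $T^*$ and $\mathfrak g$. Modulo $V_-$ one has $\br\xi{X^-}=\delta A_X-\delta E(\cdot,X)$, with $\delta$ given by \eqref{gauge} at $\bar A=0$. Pair this with $Y^+$ and use \eqref{ricR}. With $\cD=\p_t-\delta$ we obtain
\begin{equation}\label{idA}
\cR^A_{ab}=\cD E_{ab}-\kappa(A_a,\cD A_b).
\end{equation}

Finally, $\br{e_I}{e_L}$ equals $f_{IL}{}^Me_M$ plus a combination of the isotropic vectors $\p_{\bar k}$. Thus $Q_+=f_{ILM}f^{ILM}$ and $Q_-=0$, and \eqref{scalA} becomes
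\begin{equation}\label{idS}
\cS^A=-4\p_i\p_{\bar j}g^{i\bar j}-4\la m^{\bar k},\p_{\bar k}\tau\ra-2\la\tau,\tau\ra .
\end{equation}

\section*{Appendix B. From first-order to physical variables}

We begin at leading order, taking $\mathfrak g=0$ and $\bar\mu=0$ in Appendix A. Equations \eqref{koszul} and \eqref{Omega} give
\[
\nabla^+_{\bar j}\p_k=0,\qquad g^{i\bar j}\nabla^+_i\p_k=-\p_kg^{l\bar j}\,\p_l .
\]
So $\nabla^+$ preserves the maximal isotropic subbundle $T^{1,0}$, and its connection form there is \eqref{A}. On the quotient it induces the dual connection. A trace of two curvature matrices $R^+$ is therefore twice the corresponding trace of two $F$'s. The same holds for $R^-$ and $\bar F$. This proves \eqref{bianchi}. It also shows that the last terms of \eqref{RS} are the gauge field terms of Appendix A for $A$ and for $\bar A$.

Next let $(Ju)^l{}_k=\p_ku^l$. Since
\[
J[u,w]=u^k\p_kJw-w^k\p_kJu-[Ju,Jw],
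\]
the map $u\mapsto u-Ju$ takes the operations \eqref{va} to the pairing and bracket of $\mathcal E$ (compare \cite{Br}). Apply Appendix A to the image of \eqref{m}. The gauge field is then \eqref{A}.

The cubic terms of \eqref{Bexact} contain a pairing, which is $O(\ap)$. Hence the vector and one-form parts of $\mathcal B^{\bar j}$ agree modulo $\ap^2$ with \eqref{beta} without its conjugate terms. The $\mathfrak g$-part of $\mathcal B^{\bar j}$ is $-J$ of its vector part, up to $O(\ap)$. So the $\dot A$ in \eqref{idA} is, to leading order, the one induced by $\dot g$ through \eqref{A}. This accuracy is enough, because $\kappa$ contains a factor $\ap$.

We claim that for the full system
\begin{equation}\label{id}
\cR_{ab}\simeq\cD E_{ab}-\ap\tr\,(A_a\,\cD A_b+\cD\bar A_a\,\bar A_b),\qquad\cD=\p_t-\delta,
\end{equation}
with $\p_t$ given by \eqref{flow} and $\delta$ by \eqref{gauge}. To see this, replace $\ap$ by two independent parameters. Let $\ap_1$ scale $\bar\mu$, the anomalous terms of \eqref{va} and the terms containing $A$. Let $\ap_2$ scale their conjugates. At $\ap_2=0$, equation \eqref{id} is \eqref{idA}. At $\ap_1=0$ it is the conjugate of \eqref{idA}, because conjugation transposes both $E$ and $\cR$. An identity that holds to first order on both axes holds to first order at $\ap_1=\ap_2=\ap$.

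The same argument turns \eqref{idS} into \eqref{scalar}. Under \eqref{trans} we have $\tau^i=O(\ap)$ and $\tau_i\simeq0$, so all pairings containing $\tau$ can be dropped. Then
\[
\p_i\p_{\bar j}g^{i\bar j}\simeq-\p_{\bar j}\p_{\bar k}\la m^{\bar k},m^{\bar j}\ra
\simeq-\la\p_{\bar j}m^{\bar k},\p_{\bar k}m^{\bar j}\ra .
\]
This proves (iii).

We now interpret $\cD A$ at leading order. Pull the fields back by the flow of $-v$, so that $\p_t$ is replaced by $\p_t-L_v$. Then $\cD A=\dot A-L_vA+d\chi+[A,\chi]$ is the rate of change of the connection matrix in a frame $Y_k$ which equals $\p_k$ at the given moment and has velocity
\[
\dot Y_k=-L_v\p_k+\chi^l{}_k\p_l=\p_kv^{\bar j}\,\p_{\bar j}.
\]
At leading order $E(\p_k,\cdot)=E(\cdot,\p_{\bar j})=0$ for all $t$. It follows that
\[
-\cD E(\p_k,\cdot)=E(\p_kv,\cdot)=2G(\dot Y_k,\cdot).
\]
By \eqref{id}, this frame and its conjugate therefore move according to
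\begin{equation}\label{frames}
2G(\dot Y,\cdot)=-\cR(Y,\cdot)\quad\text{for }\nabla^+,\qquad
2G(\cdot,\dot Y)=-\cR(\cdot,Y)\quad\text{for }\nabla^-.
\end{equation}

Either of the two conditions in (ii) implies $\cD E=O(\ap)$. In that case $G$, $H$ and the frames are stationary at leading order, so $\cD A$ and $\cD\bar A$ are $O(\ap)$. Then \eqref{id} reads $\cR\simeq\cD E$, which is the first claim of (ii). Under \eqref{trans} we have $\delta E\simeq0$. Since the map $(g,\mu,\bar\mu)\mapsto E$ is an immersion, $\dot E\simeq0$ is equivalent to \eqref{cubic}. This proves (ii).

For (i), split \eqref{id} into its symmetric and antisymmetric parts $\cR^{\rm s}$ and $\cR^{\rm a}$, and use
\[
\cD\,\mathrm{CS}(A)=2\tr(\cD A\wedge F)-d\tr(A\wedge\cD A).
\]
From \eqref{map} we get $\cD G\simeq\cR^{\rm s}$ and $\cD H\simeq d\cR^{\rm a}+\ap\tr(\cD A\wedge F-\cD\bar A\wedge\bar F)$.

Complete the frames above to frames of the tangent bundle moving by \eqref{frames}. This rule preserves Gram matrices. The connection matrices $\omega^\pm$ of $\nabla^\pm$ stay block triangular, so $\tr(\dot\omega^+\wedge R^+)=2\tr(\cD A\wedge F)$ at leading order, and likewise for $\omega^-$. The pulled-back fields thus satisfy
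\begin{equation}\label{bdrflow}
\dot G\simeq\cR^{\rm s},\qquad
\dot H\simeq d\cR^{\rm a}+\tfrac\ap2\tr\,(\dot\omega^+\wedge R^+-\dot\omega^-\wedge R^-).
\end{equation}
It remains to identify \eqref{bdrflow} with \eqref{MT}.

\section*{Appendix C. Relation between the two schemes}

We show that \eqref{scheme} takes any solution of \eqref{bianchi}, \eqref{frames} and \eqref{bdrflow} to a solution of \eqref{MT}, up to a diffeomorphism. This is a counterpart for flows of the equivalence of actions in \cite{MN}; see also \cite{HR,GH}. We give a direct proof in the form we need.

The dilaton terms of $\cR$ are $L_WG+i_WH$ with $W=\nabla\Phi$. In \eqref{frames} they contribute $-\nabla^\mp_YW=L_WY-\nabla^\pm_WY$ to $\dot Y$, and hence $i_WR^\pm$ to $\dot\omega^\pm$. By \eqref{bianchi} their total contribution to $\dot H$ is $L_WH$. They amount to a diffeomorphism, and we drop them.

In terms of order $\ap$ we may use $dH=0$. Let $H_a$ be the matrix $(H_{abc})$, and put
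\begin{gather*}
h_{ab}=H_{acd}H_{bcd},\qquad j_{ab}=\nabla_cH_{cab},\qquad\rho_{ab}=R_{ab}-\tfrac14h_{ab},\qquad
P_{ab}=H_{ace}H_{bde}h_{cd},\\
U_{abc}=H_{ade}R_{bcde}+\text{cycl.},\qquad T_{abc}=\tr H_aH_bH_c,\qquad
\sigma_{abcd}=H_{abe}H_{cde}+\text{cycl}(bcd).
\end{gather*}
Then $\Theta=2U-T$, and the one-loop flow is $\dot G=\rho$, $\dot B=-\frac12j$. The curvatures are $R^\pm=S\mp N$, where
\[
S_{abcd}=R_{abcd}-\tfrac14(H_{ace}H_{bde}-H_{bce}H_{ade}),\qquad
N_{abcd}=\tfrac12(\nabla_aH_{bcd}-\nabla_bH_{acd}).
\]
A centred dot contracts the last three indices, as in $S_a\cdot S_b=S_{acde}S_{bcde}$.

We first expand \eqref{MT}. We have $R^-_{abcd}=R^+_{cdab}$. The cyclic sums of $S_{abcd}$ and $N_{abcd}$ over $bcd$ are $\frac12\sigma_{abcd}$ and $\nabla_aH_{bcd}$. Hence
\[
R^-_{acde}\big(R^-_{cdeb}-\tfrac12R^-_{decb}\big)
=R^-_a\cdot R^+_b+\tfrac16(\nabla_aH+\tfrac12\sigma_a)\cdot(\nabla_bH-\tfrac12\sigma_b).
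\]
Also $N_a\cdot S_b=\frac1{12}\nabla_aH\cdot\sigma_b-\frac12\nabla_cH_{ade}S_{bcde}$. The symmetric and antisymmetric parts of the coefficient of $\ap$ in \eqref{MT} are therefore
\begin{equation}\label{MTparts}
\begin{aligned}
\beta^G_{ab}&=\tfrac12(S_a\cdot S_b-N_a\cdot N_b)+\tfrac1{12}\nabla_aH\cdot\nabla_bH
-\tfrac1{48}\sigma_a\cdot\sigma_b-\tfrac14S_{acbd}h_{cd},\\
\beta^B_{ab}&=-\tfrac12\nabla_cH_{de[a}S_{b]cde}+\tfrac18h_{cd}\nabla_cH_{dab}.
\end{aligned}
\end{equation}

Next we rewrite \eqref{bdrflow} in the variables $(G,\tilde H)$. Put $K_a=-\frac12H_a$, and let $R_s$ be the curvature of $\nabla+sK$. Then
\[
\Theta=4\tr(K\wedge R)+\tfrac43\tr K^3=2\int_{-1}^1\tr(K\wedge R_s)\,ds .
\]
So $d\Theta=\tr(R^+\wedge R^+-R^-\wedge R^-)$, and $\tilde H\simeq d\tilde B$ locally.

Use an orthonormal frame moving by $\dot Y_a=-\frac12\rho_{ab}Y_b$. In it the Levi-Civita form $\omega$ obeys $(\dot\omega_a)_{cd}=\frac12(\nabla_d\rho_{ac}-\nabla_c\rho_{ad})$, and
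\[
\dot\Theta=2\tr\big((\dot\omega+\dot K)\wedge R^+-(\dot\omega-\dot K)\wedge R^-\big)-4\,d\tr(K\wedge\dot\omega).
\]
The frames \eqref{frames} rotate relative to this one by $\mp\frac14j$, so $\dot\omega^\pm=\dot\omega\pm\dot K\mp\frac14\nabla^\pm j$. Substituting in \eqref{bdrflow}, we find, up to an exact form,
\[
\p_t\tilde B\simeq\cR^{\rm a}-\tfrac\ap4\tr(jS)+\ap\tr(K\wedge\dot\omega).
\]
After inserting $H=\tilde H+\frac\ap4\Theta$, the coefficients of $\ap$ in $\dot G$ and $\p_t\tilde B$ are
\begin{equation}\label{gammas}
\begin{aligned}
\gamma^G_{ab}&=\tfrac12(S_a\cdot S_b+N_a\cdot N_b)-\tfrac18H_{cd(a}\Theta_{b)cd},\\
\gamma^B_{ab}&=-\tfrac18\nabla_c\Theta_{cab}+\tfrac14j_{cd}S_{abcd}-H_{cd[a}\nabla^c\rho^d{}_{b]}.
\end{aligned}
\end{equation}

Finally substitute $G=\tilde G+\frac\ap4h$. Let $\delta_h$ be the variation under $\delta G=h$ at fixed $H$, and put $w_b=\nabla_ch_{cb}-\frac12\nabla_bh_{cc}$. It suffices to prove
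\begin{equation}\label{goal}
\begin{aligned}
\gamma^G_{ab}+\tfrac14(\delta_h\rho-\dot h)_{ab}&=\beta^G_{ab}+\tfrac14\nabla_{(a}w_{b)},\\
\gamma^B_{ab}-\tfrac18\delta_hj_{ab}&=\beta^B_{ab}+\tfrac18w_cH_{cab},
\end{aligned}
\end{equation}
because the terms with $w$ are the diffeomorphism generated by $\ap w/8$.

For the first equation, we use the identities
\begin{gather*}
N_a\cdot N_b=\tfrac1{12}\nabla_aH\cdot\nabla_bH+\tfrac14\nabla_eH_{acd}\nabla_eH_{bcd},\\
\sigma_a\cdot\sigma_b=3P_{ab}-6H_{acd}T_{bcd},\qquad
S_{acbd}h_{cd}=R_{acbd}h_{cd}-\tfrac14P_{ab}.
\end{gather*}
They give $\gamma^G-\beta^G=\frac14Z$, where
\[
Z_{ab}=\nabla_eH_{acd}\nabla_eH_{bcd}+R_{acbd}h_{cd}-H_{cd(a}U_{b)cd}.
\]
The variation of the Ricci tensor, the one-loop flow and the Weitzenb\"ock formula give
\begin{align*}
\delta_h\rho_{ab}&=-\tfrac12\nabla^2h_{ab}-R_{acbd}h_{cd}+R_{c(a}h_{b)c}+\tfrac12P_{ab}+\nabla_{(a}w_{b)},\\
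\dot h_{ab}&=-H_{cd(a}(dj)_{b)cd}-2H_{ace}H_{bde}R_{cd}+\tfrac12P_{ab},\\
\nabla^2H_{abc}&=(dj)_{abc}+(R_{ae}H_{ebc}+\text{cycl.})-U_{abc}.
\end{align*}
Since $\frac12\nabla^2h_{ab}=H_{cd(a}\nabla^2H_{b)cd}+\nabla_eH_{acd}\nabla_eH_{bcd}$, these combine to
\[
(\delta_h\rho-\dot h)_{ab}=-Z_{ab}+\nabla_{(a}w_{b)}.
\]
This proves the first equation in \eqref{goal}.

For the second, we use the differential Bianchi identity, and the relation $M_{de}(S-R)_{bcde}=-\frac12\tr MH_bH_c$, valid for any antisymmetric $M$. They give
\begin{align*}
\nabla_cU_{cab}&=j_{cd}R_{abcd}+2\nabla_cH_{de[a}R_{b]cde}-4H_{cd[a}\nabla^cR^d{}_{b]},\\
\nabla_cT_{cab}&=-2j_{cd}(S-R)_{abcd}-4\nabla_cH_{de[a}(S-R)_{b]cde}.
\end{align*}
Therefore
\[
\gamma^B_{ab}=-\tfrac12\nabla_cH_{de[a}S_{b]cde}+\tfrac14H_{cd[a}\nabla^ch^d{}_{b]}.
\]
The variation of the divergence is
\[
\delta_hj_{ab}=-h_{cd}\nabla_cH_{dab}-w_cH_{cab}+2H_{cd[a}\nabla^ch^d{}_{b]}.
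\]
These two formulas and \eqref{MTparts} give the second equation in \eqref{goal}. This proves (i) and completes the proof of the theorem.

\end{document}
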